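\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\inter}{int}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Aperiodic invariant continua without prime ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Koropecki: for a nonwandering homeomorphism of a closed orientable surface, an invariant continuum without periodic points is annular, unless it is the whole surface and that surface is a torus. The proof consists of a winding number computation and the Lefschetz formula, and uses neither prime ends nor surgery. It also covers non-orientable surfaces.
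\end{abstract}

\maketitle

\section{Introduction}

A \emph{continuum} is a nonempty compact connected set. An \emph{aperiodic invariant continuum} of a surface homeomorphism $f$ is a continuum $K=f(K)$ in which $f$ has no periodic point. Such continua occur in the boundaries of invariant domains of generic area-preserving diffeomorphisms \cite{mather}. Koropecki determined their topology when the nonwandering set $\Omega(f)$ is the whole surface, and our purpose is to give a simpler proof of his result.

\begin{theorem}[Koropecki \cite{koro}]\label{th:main}
Let $S$ be a closed orientable surface and $f\colon S\to S$ a homeomorphism with $\Omega(f)=S$. Every continuum $K\subset S$ with $f(K)=K$ satisfies at least one of the following:
\begin{enumerate}
\item $K$ contains a periodic point of $f$;
\item $K$ is annular;
\item $K=S=\T^2$.
\end{enumerate}
\end{theorem}

Here $K$ is \emph{annular} if it lies in an open annulus $A\subset S$ such that $A\sm K$ is the disjoint union of two open annuli. The proof also exhibits $K$ as a decreasing intersection of closed annuli.

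The theorem extends results of Franks and Le Calvez \cite[Proposition 5.2]{flc} in genus zero and of Xia \cite{xia} for generic diffeomorphisms. It has been applied to semigroups of conservative diffeomorphisms \cite{kn} and to minimal sets \cite{px}; see \cite{kln} for related results on boundaries of invariant domains. The only earlier proof in full generality that we know of is the one in \cite{koro}. There, the surface and the map are modified until every component of the complement of $K$ is a disk. Each invariant disk has index $1$, by Carath\'eodory's prime end compactification and a theorem of Cartwright and Littlewood \cite{cl} on fixed prime ends. A lemma from \cite{xia} on the sign of Lefschetz numbers then shows that the modified surface is a sphere.

The proof below needs none of these tools. Each component of $S\sm K$ is a punctured closed surface. In a complex coordinate centered at a fixed puncture, we show that $(f(x)-x)/f(x)$ has a continuous logarithm, obtained by continuation along any short path from $K$ to $x$. This gives the index of every invariant component, whatever its topology. The Lefschetz formula then yields $\chi(S\sm K)=\chi(S)$, and the theorem follows. The only results we quote are the classification of surfaces, the local description of their top homology, and the Lefschetz--Hopf theorem.

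Several of the ideas are borrowed. Adding up indices over the components of $S\sm K$ is the strategy of \cite{flc} and \cite{koro}. Lemma \ref{lem:trap} is a form of the trapping argument of Cartwright and Littlewood, as in the proof of \cite[Proposition 2.1]{flc}. Computing an index by means of short arcs landing on a continuum goes back to Brouwer and was rediscovered by Bell; see \cite[\S2]{guillou} and \cite[Theorem 3.2.2]{bfmot}. Their computations use a subdivided curve adapted to the continuum, which the logarithm makes unnecessary: our paths need be neither simple nor disjoint. Recovering an Euler characteristic from the Lefschetz numbers of the iterates is the idea behind Fuller's theorem \cite{fuller}.

Sections \ref{sec:domains} and \ref{sec:index} contain the topological background, and Section \ref{sec:wandering} the index computation. Theorem \ref{th:main} is proved in Section \ref{sec:main}, and its non-orientable version in Section \ref{sec:nonor}.

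\section{Complementary domains and their punctures}\label{sec:domains}

Closed surfaces are compact, connected and without boundary, and homology has rational coefficients unless stated otherwise. Throughout, $S$ is a closed surface, $K\subset S$ is a continuum, and $X=S\sm K$. Orientability is assumed only where we say so.

\begin{lemma}\label{lem:homology}
The kernel of $H_1(X)\to H_1(S)$ has dimension at most one. It is zero if $S$ is orientable.
\end{lemma}

\begin{proof}
A class in $H_2(S,X)$ is determined by its images in the local groups $H_2(S,S\sm\{x\})\cong\Q$, $x\in K$, and these images are locally constant in $x$ (see \cite[Lemma 3.27]{hatcher}). As $K$ is connected, the image at one point determines the class. So $\dim H_2(S,X)\le1$, and if $S$ is orientable this space is spanned by the image of the fundamental class. Now use the exact sequence
\[
H_2(S)\to H_2(S,X)\to H_1(X)\to H_1(S).\qedhere
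\]
\end{proof}

Thus $H_1(U)$ is finite-dimensional for every component $U$ of $X$, and is zero for all but finitely many of them. By the classification of surfaces \cite{richards}, a connected noncompact boundaryless surface $U$ with $\dim H_1(U)<\infty$ has the form $\hat U\sm P$, where $\hat U$ is a closed surface and $P$ is a nonempty finite set of \emph{punctures}. The punctures are the ends of $U$, so every homeomorphism $f$ of $U$ extends to a homeomorphism $\hat f$ of $\hat U$. A sequence in $U$ approaches $P$ in $\hat U$ if and only if it approaches $K$ in $S$, since both conditions say that it leaves every compact subset of $U$.

\begin{lemma}\label{lem:annular}
Suppose that $X$ is nonempty, has finitely many components, and satisfies $\chi(X)=\chi(S)$. Then $K$ is annular or is a decreasing intersection of M\"obius strips. If $S$ is orientable, $K$ is annular.
\end{lemma}

\begin{proof}
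Choose pairwise disjoint closed coordinate disks $D_p$ around the punctures $p$ of all components of $X$. The compact bordered surface $M=X\sm\bigcup_p\inter D_p$ is a deformation retract of $X$. The complementary bordered surface
\[
N=S\sm\inter M=K\cup\bigcup_p\,(D_p\sm\{p\})
\]
is connected, because each $D_p\sm\{p\}$ accumulates on $K$. Since $\chi(N)=\chi(S)-\chi(M)=0$, it is an annulus or a M\"obius strip. Shrinking the disks removes collars from $N$ and gives a decreasing sequence of such surfaces with intersection $K$. If $N$ is an annulus, there are exactly two punctures, and $(\inter N)\sm K$ consists of the two open annuli $(\inter D_p)\sm\{p\}$.
\end{proof}

\section{Indices and local degrees}\label{sec:index}

We use the following standard facts \cite[VII.5--6]{dold}. Let $g$ be a homeomorphism of a closed surface $\Sigma$. If $V$ is open and $\Fix(g)\cap V$ is compact, the fixed point index $\Ind(g,V)$ is an integer which depends only on $g|_V$ and vanishes when $V$ contains no fixed point. If $V_1,\dots,V_m$ are disjoint open sets covering $\Fix(g)$, the Lefschetz--Hopf theorem says that
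\[
\sum_j\Ind(g,V_j)=L(g):=\sum_i(-1)^i\tr\big(g_*|H_i(\Sigma)\big).
\]

Let $p$ be an isolated fixed point, and take a complex coordinate $x$ with $p=0$. As $x$ goes once counterclockwise around a small circle centered at $0$, the winding number of $x-g(x)$ about $0$ is the index of $p$, that is, of a small neighborhood of $p$. The winding number of $g(x)$ is the \emph{local degree} $\deg(g,p)=\pm1$, which is the scalar by which $g$ acts on $H_2(\Sigma,\Sigma\sm\{p\})$.

If $P$ is a finite invariant set, then $H_*(\Sigma,\Sigma\sm P)$ is concentrated in degree two, where it is the sum of the local groups at the points of $P$. Taking traces in the exact sequence of the pair gives
\begin{equation}\label{eq:pair}
L(g)=L(g|_{\Sigma\sm P})+\sum_{p\in P\cap\Fix(g)}\deg(g,p).
\end{equation}

\section{Wandering points}\label{sec:wandering}

A nonempty open set is \emph{wandering} for $f$ if it is disjoint from all its forward iterates. The condition $\Omega(f)=S$ means that there is no such set, and we then call $f$ \emph{nonwandering}. The first lemma is well known.

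\begin{lemma}\label{lem:power}
If $f$ is nonwandering, so is $f^n$ for every $n\ge1$.
\end{lemma}

\begin{proof}
Suppose that $V$ is wandering for $f^n$. For $x\in V$, the elements of $J(x)=\{j\ge0: f^j(x)\in V\}$ are distinct modulo $n$. Choose $x\in V$ with $J(x)$ of maximal cardinality, and let $V'=\bigcap_{j\in J(x)}f^{-j}(V)\subset V$. If $y$ and $f^m(y)$ both lie in $V'$, with $m>0$, then $J(y)\supset\{0\}\cup(m+J(x))$, contradicting maximality. So $V'$ is wandering for $f$.
\end{proof}

\begin{lemma}\label{lem:trap}
Let $f$ be a nonwandering homeomorphism of a connected surface $U$, and let $\Gamma\subset U$ be a nonempty closed connected set disjoint from $f(\Gamma)$. If $W$ is the component of $U\sm\Gamma$ containing $f(\Gamma)$, then $W\cup f(W)=U$.
\end{lemma}

\begin{proof}
Closures and boundaries are taken in $U$. The set $U\sm W$ is connected, being the union of $\Gamma$ and the other components of $U\sm\Gamma$, each of which accumulates on $\Gamma$. It does not meet $\partial f(W)\subset f(\Gamma)\subset W$. So either $U\sm W\subset f(W)$, as claimed, or $f(\ol W)\subset W$. In the second case the open set $W\sm f(\ol W)$ is disjoint from its forward iterates, which lie in $f(W)$, and is therefore empty. Then $W=f(\ol W)$ is open and closed, which is impossible since $\emptyset\ne W\ne U$.
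\end{proof}

We come to the main step. For disks, its conclusion is the one obtained from prime ends in \cite{flc,koro}.

\begin{proposition}\label{pro:index}
Let $f$ be a nonwandering homeomorphism of $S$ with $f(K)=K$ and with no fixed point in $K$. For every component $U$ of $X$ with $f(U)=U$,
\[
\Ind(f,U)=L(f|_U)=1-\tr\big(f_*|H_1(U)\big).
\]
\end{proposition}

\begin{proof}
Since $f$ has no fixed point near $K$, the set $\Fix(f)\cap U$ is compact, and every puncture $p$ fixed by $\hat f$ is an isolated fixed point. By the Lefschetz--Hopf theorem on $\hat U$ and \eqref{eq:pair}, it suffices to show that the index of each such $p$ equals $\deg(\hat f,p)$.

Identify an open neighborhood of $p$ in $U\cup\{p\}$ with $\C$, so that $p=0$. Let $D$ be a closed disk centered at $0$ with $\hat f(D)\subset\C$. Fix a Riemannian metric on $S$; all distances and diameters refer to this metric. As $K$ is compact and meets neither $\partial D$ nor $\Fix(f)$, there is $\varepsilon>0$ with the following property:
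\begin{itemize}
\item[$(*)$] a subset of $S$ of diameter less than $2\varepsilon$ whose closure meets $K$ is disjoint from $\partial D$ and from its own image under $f$.
\end{itemize}

Call a path $\sigma\colon[0,1]\to D$ \emph{short} if $\sigma(0)=0$ and $\sigma((0,1])$ is a subset of $U$ of diameter less than $\varepsilon$. The set
\[
E=\{x\in D\sm\{0\}: d(x,K)<\varepsilon\}
\]
is a punctured neighborhood of $0$, and every $x\in E$ is the endpoint of a short path. Indeed, take a shortest geodesic from $K$ to $x$ and delete its initial point. What remains lies in $U$ and avoids $\partial D$ by $(*)$. It therefore stays in $D$, and tends to $0$ at its initial end.

\smallskip
\emph{Claim. If $\sigma$ and $\sigma'$ are short paths ending at $x$, then $f(x)$ lies in the unbounded component of the complement of their union in $\C$.}
\smallskip

The set $\Gamma=\sigma((0,1])\cup\sigma'((0,1])$ is connected and closed in $U$. It accumulates on $K$ and has diameter less than $2\varepsilon$, so $f(\Gamma)\cap\Gamma=\emptyset$ by $(*)$. In particular $f(x)$ belongs to some component $W$ of $\C\sm(\Gamma\cup\{0\})$. Suppose that $W$ is bounded. Then $W\subset D\sm\{0\}$ and the boundary of $W$ in $U$ lies in $\Gamma$, so $W$ is a component of $U\sm\Gamma$. It contains $f(x)$, hence all of $f(\Gamma)$. Lemma \ref{lem:trap} gives
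\[
\C\sm\{0\}\subset U=W\cup f(W)\subset D\cup\hat f(D),
\]
which is absurd because the last set is a compact subset of $\C$. This proves the claim.

For $x\in E$, let $\ell(x)$ be the increment of a continuous branch of $\log(z-f(x))$ as $z$ runs along a short path from $0$ to $x$. By the claim, two such paths form a loop with winding number zero about $f(x)$, so $\ell(x)$ does not depend on the path. The function $\ell$ is continuous: for $x'$ near $x$, a given short path to $x$ followed by the segment from $x$ to $x'$ is still short, and both this path and the point $f(x')$ vary continuously with $x'$. By the definition of $\ell$,
\[
x-f(x)=-f(x)\,e^{\ell(x)}\qquad(x\in E).
\]
Hence $x-f(x)$ and $f(x)$ have the same winding number about $0$ as $x$ goes around a small circle centered at $0$. That is, the index of $p$ equals $\deg(\hat f,p)$.
\end{proof}

\section{Main theorem}\label{sec:main}

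The plan is as follows. Proposition \ref{pro:index} shows that $f^n$ has the same Lefschetz number on $S$ as on $X$, for every $n\ge1$. We deduce that $X$ has at most two components and that the equality also holds for $n=0$, where it reads $\chi(S)=\chi(X)$.

\begin{proof}[Proof of Theorem \ref{th:main}]
Assume that $K$ contains no periodic point. The components of $X$ are permuted by $f$ and none is wandering, so each is periodic. By Lemma \ref{lem:power} we may replace $f$ by a power. We thus assume that $f$ preserves orientation and leaves invariant each of three components of $X$, or each component if there are fewer than three.

For $n\ge1$, let $k_n$ be the number of components of $X$ invariant under $f^n$. This number is finite. Indeed, all but finitely many of these components have $H_1=0$, hence index $1$ by Proposition \ref{pro:index}, and so meet $\Fix(f^n)$; but this compact subset of $X$ meets only finitely many components. The invariant components cover $\Fix(f^n)$, so the Lefschetz--Hopf theorem and Proposition \ref{pro:index} give
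\begin{equation}\label{eq:lefschetz}
L(f^n)=k_n-\tr\big(f^n_*|H_1(X)\big).
\end{equation}
Here we used that the summands of $H_1(X)=\bigoplus_U H_1(U)$ with $f^n(U)\neq U$ do not contribute to the trace.

By Lemma \ref{lem:homology}, $H_1(X)$ is an invariant subspace of $H_1(S)$. Let $B$ be the automorphism induced by $f$ on $Q=H_1(S)/H_1(X)$. Since $L(f^n)=2-\tr(f^n_*|H_1(S))$, equation \eqref{eq:lefschetz} says that $\tr B^n=2-k_n$. Therefore, as formal power series,
\begin{equation}\label{eq:det}
\det(I-tB)=\exp\Big(-\sum_{n\ge1}\frac{\tr B^n}{n}\,t^n\Big)=\exp\Big(\sum_{n\ge1}\frac{k_n-2}{n}\,t^n\Big).
\end{equation}
If $X$ had three or more components, we would have $k_n\ge3$ for all $n$. Every coefficient of the right side would then be positive, whereas the left side is a polynomial. So $X$ has $k\le2$ components, $k_n=k$ for all $n$, and $\det(I-tB)=(1-t)^{2-k}$. As $B$ is invertible, comparing degrees gives $\dim Q=2-k$. Hence
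\[
\chi(X)=k-\dim H_1(X)=2-\dim H_1(S)=\chi(S).
\]
If $X$ is empty, then $\chi(S)=0$ and $K=S=\T^2$. Otherwise $K$ is annular by Lemma~\ref{lem:annular}.
\end{proof}

\section{Non-orientable surfaces}\label{sec:nonor}

In \cite{koro} the following statement is deduced from Theorem \ref{th:main} using the orientation cover. The argument above proves it directly.

\begin{theorem}[Koropecki \cite{koro}]
Let $f$ be a nonwandering homeomorphism of a closed non-orientable surface $S$, and let $K$ be an aperiodic invariant continuum. Then $K$ is annular, or $K$ is a decreasing intersection of M\"obius strips, or $K=S$ is a Klein bottle.
\end{theorem}

\begin{proof}
Let $Z$ and $Q$ be the kernel and cokernel of $H_1(X)\to H_1(S)$. By Lemma \ref{lem:homology}, $c:=1+\dim Z\le2$. Since $f_*$ preserves the lattice $H_1(X;\Z)$, it acts on $Z$ by $\pm1$. Pass to a power of $f$ which acts trivially on $Z$ and leaves components of $X$ invariant as in Section \ref{sec:main}, and let $B$ be its action on $Q$.

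The proof of \eqref{eq:lefschetz} did not use orientability. As now $L(f^n)=1-\tr(f^n_*|H_1(S))$, it gives $\tr B^n=c-k_n$. So \eqref{eq:det} holds with $c$ in place of $2$. As before, $X$ has $k\le2$ components and $\dim Q=c-k$. Thus
\[
\chi(S)-\chi(X)=1-k+\dim Z-\dim Q=0.
\]
If $X$ is empty, $S$ is a Klein bottle. Otherwise Lemma \ref{lem:annular} applies.
\end{proof}

\end{document}
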